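\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Char}{\operatorname{char}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hypersurf}{\operatorname{Hypersurf}}
\newcommand{\DHyp}{\operatorname{DHyp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
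\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Presentations of a determinantal hypersurface]
{On the number of presentations of a\\ general determinantal hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A=(A_1,\dots,A_r)$ be a tuple of $n\times n$ matrices in general position, where $r\geqslant 3$. Reichstein and Vistoli proved, in characteristic $0$ or $>n$, that the polynomial
\[ \det(x_0I+x_1A_1+\dots+x_rA_r) \]
leaves only finitely many possibilities for the conjugacy class of $A$. We show that, in every characteristic, it determines $A$ up to conjugation and transposition, with the single classical exception $r=n=3$. For $r\geqslant 4$ we replace general position by an explicit non-degeneracy condition. We also prove uniqueness theorems for symmetric determinantal and Pfaffian presentations.
\end{abstract}

\maketitle

\section{Introduction}

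Fix integers $r,n\geqslant 2$ and a field $k$ of arbitrary characteristic. To a tuple $A=(A_1,\dots,A_r)\in\Mat_n^r$ we attach a matrix of linear forms and its determinant,
\[ M_A:=x_0I+x_1A_1+\dots+x_rA_r, \qquad P_A:=\det(M_A). \]
The form $P_A$ is called the \emph{characteristic polynomial} of $A$. It does not change if $A$ is replaced by a conjugate tuple, or by the transposed tuple $A^t:=(A_1^t,\dots,A_r^t)$. We will be concerned with the extent to which $P_A$ determines $A$. In the notation of Reichstein and Vistoli~\cite{rv}, this is a problem about the maps
\[ \Mat_n^r \xrightarrow{\ \pi\ } Q_{r,n} \xrightarrow{\ \overline P\ } \DHyp_{r,n}\subset \Hypersurf_{r,n}, \]
where
\begin{itemize}
\item $\pi$ is the quotient map onto $Q_{r,n}:=\Mat_n^r/\!\!/\PGL_n$;
\item $\Hypersurf_{r,n}$ is the projective space of forms of degree $n$ in $x_0,\dots,x_r$;
\item $P=\overline P\circ\pi$ sends $A$ to the hypersurface $P_A=0$;
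\item $\DHyp_{r,n}:=\overline{P(\Mat_n^r)}$ is the locus of determinantal hypersurfaces.
\end{itemize}

The main theorem of~\cite{rv} states that $\overline P$ is generically finite and separable if $r\geqslant 3$ and $\Char(k)$ is $0$ or $>n$. Two questions are left open in the introduction to that paper.

\begin{question}\label{q.degree}
What is the degree of $\overline P$? Is it $2$ whenever $r\geqslant 4$?
\end{question}

\begin{question}\label{q.char}
Is $\overline P$ still generically finite and separable for $r \geqslant 3$ when $0<\Char(k)\leqslant n$?
\end{question}

The following theorem settles both.

\begin{theorem}\label{thm.main}
Let $k$ be any field, $r\geqslant 3$ and $n\geqslant 2$. Then $\overline P$ is generically finite and separable, $\dim(\DHyp_{r,n})=(r-1)n^2+1$, and
\[ \deg(\overline P)=\begin{cases} 72 & \text{if $r=n=3$,}\\ 2 & \text{otherwise.}\end{cases} \]
If $(r,n)\neq(3,3)$ and $A$ is in general position, then the tuples with characteristic polynomial $P_A$ are exactly the conjugates of $A$ and of $A^t$.
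\end{theorem}

We now compare this with earlier work and describe two complements.

\smallskip
(1) For $r\geqslant n^2-1$ and $\Char(k)=0$ or $>n$, the equality $\deg(\overline P)=2$ is proved in~\cite[Section 8]{rv}, starting from Frobenius's description~\cite{frobenius} of the linear maps that preserve the determinant. As explained there, this equality means that the coefficients of $P_A$ generate the field of all rational functions on $\Mat_n^r$ invariant under conjugation and transposition.

\smallskip
(2) The number $72$ is classical. It counts the determinantal presentations of a smooth cubic surface, and we quote it from~\cite[Corollary 6.4]{beauville}. The hypothesis $r\geqslant 3$ cannot be dropped: for $r=2$ and $n\geqslant 3$ the general fiber of $\overline P$ is infinite~\cite[Remark (5)]{rv}.

\smallskip
(3) Dimensions of loci of determinantal hypersurfaces, for matrices with entries of arbitrary degrees, have since been studied by Kleppe and Mir\'o-Roig~\cite{km20} and, for complex surfaces, by Leal, Lozano Huerta and Vite~\cite{llv}. By a theorem of Lopez~\cite{lopez}, a very general complex determinantal surface of degree $\geqslant 4$ has Picard group $\mathbb Z^2$; see~\cite[Corollary 1.10]{llv}. Over $\mathbb C$ the case $r=3$ of Theorem~\ref{thm.main} can be deduced from this by the Riemann--Roch computation in Section~\ref{sect.r4}. Our proof uses no Noether--Lefschetz theory and is the same in all characteristics.

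\smallskip
(4) For $r\geqslant 4$ the words ``in general position'' can be made explicit. Theorem~\ref{thm.explicit} shows that $P_A$ determines $A$ up to conjugation and transposition whenever the tensor $(I,A_1,\dots,A_r)$ is non-degenerate in the sense of Gelfand, Kapranov and Zelevinsky. For $r=3$ and $n \geqslant 3$ non-degeneracy is not enough; see Remark~\ref{rem.fermat}. There we have instead the following criterion: a smooth surface $P_A=0$ of degree $n\geqslant 4$ has exactly two presentations unless it is a singular point of $\DHyp_{3,n}$; see Remark~\ref{rem.smooth}.

\smallskip
(5) Brassil and Reichstein~\cite{br} showed that, if $\Char(k)\neq 2$, a general symmetric determinantal hypersurface has a finite number $\mu(r,n)$ of symmetric presentations. They proved that $\mu(r,n)=1$ for $r\geqslant \binom{n+1}{2}-1$, and left open both its value for the remaining $r\geqslant 3$ and the analogous problem for Pfaffians. Theorem~\ref{thm.sym} shows that $\mu(r,n)=1$ for all $r\geqslant 3$, and that a general Pfaffian hypersurface of degree $\geqslant 3$ in $\bbP^r$ has a unique Pfaffian presentation if $r\geqslant 5$. Over $\mathbb C$, other methods are available for symmetric determinantal surfaces, through their even sets of nodes~\cite{catanese}, and for Pfaffian cubic fourfolds, through their associated K3 surfaces~\cite{hassett}. We do not treat Pfaffians in $\bbP^3$ and $\bbP^4$.

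\smallskip
Our method is to reconstruct $M_A$ from the infinitesimal neighborhoods of the point $P(A)$ in $\DHyp_{r,n}$. Its first step, passing from one graded piece of a Gorenstein ideal to the lower ones, is borrowed from the work of Carlson--Griffiths~\cite{cg} and Donagi~\cite{donagi} on the Torelli problem. (For a Torelli theorem for linear sections of a \emph{general} hypersurface of large degree, see~\cite{patel}.) The main outside ingredient is the resolution of Gulliksen and Neg{\aa}rd~\cite{gn}, which was applied to deformation problems in~\cite{km09}.

\section{The plan of the proof of Theorem~\ref{thm.main}}
\label{sect.plan}

The formation of $Q_{r,n}$ and $\DHyp_{r,n}$ commutes with field extensions, and these affect neither the degree nor the separability of $\overline P$. From now on $k$ is algebraically closed and $r\geqslant 3$.

Let $S=k[x_0,\dots,x_r]=\bigoplus_d S_d$. For a matrix of linear forms $M\in\Mat_n\otimes S_1$, set
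\[ \Sigma_M:=\{x\in\bbP^r \mid \rank M(x)\leqslant n-2\}. \]
We call $M$ \emph{regular} if $\dim(\Sigma_M)\leqslant r-4$; for $r=3$ this means that $\Sigma_M$ is empty. A tuple $A$ is regular if $M_A$ is. Regularity is preserved by conjugation and transposition. Theorem~\ref{thm.main} will follow from the next two statements.

\begin{lemma}\label{lem.regular}
The regular tuples form a dense open subset of $\Mat_n^r$. If $A$ is regular, then

\smallskip
{\rm(a)} $dP_{|A}$ has rank $(r-1)n^2+1$;

\smallskip
{\rm(b)} $A_1,\dots,A_r$ have no common invariant subspace other than $0$ and $k^n$;

\smallskip
{\rm(c)} $A$ is not conjugate to $A^t$.
\end{lemma}

\begin{proposition}\label{prop.key}
Assume $(r,n)\neq(3,3)$. Let $A$ and $B$ be regular tuples such that $P(A)=P(B)$ is a smooth point of $\DHyp_{r,n}$. Then $B$ is conjugate to $A$ or to $A^t$.
\end{proposition}

Let us deduce the theorem. Two tuples have the same image under $\pi$ if and only if the corresponding modules over the free algebra have isomorphic semisimplifications~\cite[Section 12]{artin}. So if $A$ is regular, Lemma~\ref{lem.regular}(b) shows that the fiber of $\pi$ through $A$ is the conjugacy class of $A$. By Schur's lemma this class has dimension $n^2-1$. Hence
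\[ \dim(\DHyp_{r,n})\leqslant\dim(Q_{r,n})=(r-1)n^2+1. \]
Let $\Omega$ be the dense open set of regular tuples that $P$ maps to the smooth locus of $\DHyp_{r,n}$. Applying Lemma~\ref{lem.regular}(a) at a point of $\Omega$, we find that
\begin{equation}\label{e.dim}
\dim(\DHyp_{r,n})=(r-1)n^2+1
\end{equation}
and that $dP$ is surjective there. Thus $P$ is separable, and $\overline P$ is generically finite and separable. Up to this point Proposition~\ref{prop.key} has not been used.

The complement of $\pi(\Omega)$ lies in a proper closed subset of $Q_{r,n}$, which cannot dominate $\DHyp_{r,n}$, by~\eqref{e.dim}. A general fiber of $\overline P$ is therefore contained in $\pi(\Omega)$. If $(r,n)\neq(3,3)$, it consists of two distinct points $\pi(A)$ and $\pi(A^t)$, by Proposition~\ref{prop.key} and Lemma~\ref{lem.regular}(c). This gives $\deg(\overline P)=2$, as well as the last assertion of the theorem.

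Finally, let $r=n=3$. By~\eqref{e.dim}, $\DHyp_{3,3}$ is the whole space $\bbP^{19}$ of cubic surfaces. Call $M,N\in\Mat_n\otimes S_1$ \emph{equivalent} if $N=gMh$ for some $g,h\in\GL_n$. Comparing coefficients of $x_0$ shows, for any $r$ and $n$, that
\begin{equation}\label{e.equiv}
\text{$M_A$ is equivalent to $M_B$}\iff\text{$A$ is conjugate to $B$.}
\end{equation}
In any characteristic a smooth cubic surface is defined by exactly $72$ equivalence classes of $3\times 3$ matrices of linear forms~\cite[Corollary 6.4]{beauville}. If the surface avoids $(1:0:0:0)$, each class contains some $M_A$. So a general fiber of $\overline P$ has $72$ points.

\smallskip
It remains to prove Lemma~\ref{lem.regular} and Proposition~\ref{prop.key}. In Section~\ref{sect.reconstruction} we prove a reconstruction result in which the determinant is replaced by an arbitrary form. The facts about submaximal minors needed to apply it are collected in Section~\ref{sect.image}, where we also prove Lemma~\ref{lem.regular}. Section~\ref{sect.mixed} contains a multilinear version of Frobenius's theorem, and Section~\ref{sect.conclusion} puts the pieces together.

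\section{Reconstructing a linear substitution}
\label{sect.reconstruction}

Let $F$ be a form of degree $n\geqslant 2$ on a finite-dimensional vector space $V$. We write $\partial_U$ for the derivative in the direction $U\in V$. The \emph{polarization} of $F$ is the symmetric multilinear form
\[ \widetilde F(U_1,\dots,U_n):=\partial_{U_1}\cdots\partial_{U_n}F\in k. \]
We say that $\widetilde F$ has \emph{zero radical} if $\widetilde F(U,-,\dots,-)=0$ implies $U=0$.

Consider the morphism
\[ \Phi\colon V\otimes S_1\longrightarrow S_n,\qquad M\longmapsto F(M), \]
and let $Z_F$ be the closure of its image, with the reduced structure. Let $J(M)\subset S$ be the ideal generated by the forms $(\partial_UF)(M)\in S_{n-1}$, for $U\in V$. The differential $d\Phi_{|M}$ sends $U\otimes\ell$ to $\ell\,(\partial_UF)(M)$. Hence
\begin{equation}\label{e.image}
\operatorname{Im}(d\Phi_{|M})=J(M)_n\subset T_{F(M)}(Z_F),
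\end{equation}
where the right-hand side is the Zariski tangent space. We call $M$ \emph{admissible} if the following conditions hold.

\smallskip
\begin{itemize}
\item[(A1)] The map $V\to J(M)_{n-1}$, $U\mapsto(\partial_UF)(M)$, is injective, and hence bijective.
\item[(A2)] $S/J(M)$ has no socle in degrees $<n$. That is, if $g\in S_d$, $d<n$ and $gS_1\subset J(M)$, then $g\in J(M)$.
\item[(A3)] $J(M)_n=T_{F(M)}(Z_F)$.
\end{itemize}

\begin{proposition}\label{prop.reconstruction}
Let $M,N\in V\otimes S_1$ be admissible, with $F(M)=F(N)$. Then there is a $\tau\in\GL(V)$ such that
\begin{equation}\label{e.jets}
(\partial_{U_1}\cdots\partial_{U_j}F)(M)=(\partial_{\tau U_1}\cdots\partial_{\tau U_j}F)(N)
\end{equation}
for all $0\leqslant j\leqslant n$ and all $U_1,\dots,U_j\in V$. In particular, $\tau$ preserves $\widetilde F$. If $\widetilde F$ has zero radical, then $N=\tau(M)$.
\end{proposition}

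\begin{proof}
Set $f:=F(M)=F(N)$. Applying (A2) repeatedly, we see that for $1\leqslant j\leqslant n$ and $g\in S_{n-j}$,
\begin{equation}\label{e.colon}
gS_j\subset J(M)\implies g\in J(M).
\end{equation}
The same holds for $N$. By (A3), $J(M)_n=T_f(Z_F)=J(N)_n$. The case $j=1$ of~\eqref{e.colon} now gives $J(M)_{n-1}=J(N)_{n-1}$. By (A1) there is a unique $\tau\in\GL(V)$ for which~\eqref{e.jets} holds with $j=1$.

We proceed by induction. Let $2\leqslant j\leqslant n$, and assume~\eqref{e.jets} for derivatives of order $<j$. Fix $U_1,\dots,U_j$, and let $g\in S_{n-j}$ be the left side of~\eqref{e.jets} minus the right side. We work over the ring
\[ \Lambda:=k[\eps_1,\dots,\eps_j]/(\eps_1^2,\dots,\eps_j^2). \]
Choose any $\ell_1,\dots,\ell_j\in S_1$, and define two elements of $S_n\otimes\Lambda$ by
\[ \varphi:=F\Bigl(M+\sum_{i=1}^j\eps_i\ell_iU_i\Bigr),\qquad
\psi:=F\Bigl(N+\sum_{i=1}^j\eps_i\ell_i\,\tau U_i\Bigr). \]
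Since $\eps_i^2=0$, the Taylor expansion of $\varphi$ has no denominators:
\[ \varphi=\sum_{\alpha\subset\{1,\dots,j\}}\Bigl(\prod_{i\in\alpha}\eps_i\ell_i\Bigr)\Bigl(\prod_{i\in\alpha}\partial_{U_i}\,F\Bigr)(M). \]
There is a similar expansion for $\psi$. By the induction hypothesis the two agree in every term indexed by a proper subset $\alpha$. Hence
\[ \varphi=\psi+\eta w,\qquad\text{where $\eta:=\eps_1\cdots\eps_j$ and $w:=\ell_1\cdots\ell_j\,g\in S_n$.} \]

Let $h$ be a polynomial function on $S_n$ vanishing on $Z_F$. Then $h\circ\Phi$ is the zero polynomial. Both $\varphi$ and $\psi$ are values of $\Phi$ at $\Lambda$-points of $V\otimes S_1$, so $h(\varphi)=h(\psi)=0$. Since $\psi\equiv f$ modulo $(\eps_1,\dots,\eps_j)$, and $\eta\eps_i=0$ for every $i$, we obtain
\[ 0=h(\psi+\eta w)-h(\psi)=\eta\, dh_{|\psi}(w)=\eta\,dh_{|f}(w). \]
Thus $dh_{|f}(w)=0$ for all such $h$, which says that $w\in T_f(Z_F)=J(M)_n$. The products $\ell_1\cdots\ell_j$ span $S_j$, so $g\in J(M)$ by~\eqref{e.colon}. But $J(M)$ is generated in degree $n-1$, while $g$ has degree $n-j<n-1$. Therefore $g=0$, and the induction is complete.

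For $j=n$, identity~\eqref{e.jets} says that $\tau$ preserves $\widetilde F$. For the last assertion write $M=\sum x_iA_i$ and $N=\sum x_iB_i$, with $A_i,B_i\in V$. The derivative $\partial_{U_1}\cdots\partial_{U_{n-1}}F$ is the linear form $\widetilde F(-,U_1,\dots,U_{n-1})$. So the cases $j=n-1$ and $j=n$ of~\eqref{e.jets} give
\begin{align*}
\widetilde F(B_i,\tau U_1,\dots,\tau U_{n-1})&=\widetilde F(A_i,U_1,\dots,U_{n-1})\\
&=\widetilde F(\tau A_i,\tau U_1,\dots,\tau U_{n-1}).
\end{align*}
If $\widetilde F$ has zero radical, this forces $B_i=\tau A_i$ for every $i$.
\end{proof}

\section{The image of $dP$}
\label{sect.image}

In Sections~\ref{sect.image}--\ref{sect.conclusion} we take $V=\Mat_n$ and $F=\det$. Writing $M^{ad}$ for the classical adjoint, we have
\begin{equation}\label{e.jacobi}
(\partial_U\det)(M)=\Tr(M^{ad}U).
\end{equation}
Thus $J(M)$ is the ideal of $(n-1)\times(n-1)$ minors of $M$. Its zero locus is $\Sigma_M$, so $M$ is regular if and only if $J(M)$ has grade $\geqslant 4$.

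Gulliksen and Neg{\aa}rd~\cite{gn} attached to a square matrix over any noetherian ring a complex which resolves the ideal of submaximal minors whenever that ideal has grade $\geqslant 4$; see also~\cite[Section 2.D]{bv}. Its two outer maps are given by the entries of $M^{ad}$, and its two inner maps are linear in the entries of $M$. For a regular $M$ it is thus a minimal graded free resolution of $S/J(M)$ of the form
\begin{equation}\label{e.gn}
0\to S(-2n)\to S(-n-1)^{n^2}\to S(-n)^{2n^2-2}\to S(-n+1)^{n^2}\to S.
\end{equation}

\begin{lemma}\label{lem.gn}
Let $M\in\Mat_n\otimes S_1$ be regular.

\smallskip
{\rm(a)} The $n^2$ entries of $M^{ad}$ are linearly independent; that is, {\rm(A1)} holds.

\smallskip
{\rm(b)} $\dim J(M)_n=(r-1)n^2+2$.

\smallskip
{\rm(c)} If $r\geqslant 4$ or $n\geqslant 4$, then {\rm(A2)} holds.
\end{lemma}

\begin{proof}
In degrees $n-1$ and $n$ the resolution~\eqref{e.gn} gives
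\[ \dim J(M)_{n-1}=n^2,\qquad \dim J(M)_n=(r+1)n^2-(2n^2-2). \]
This proves (a) and (b). The Koszul complex on $x_0,\dots,x_r$ identifies the degree $d$ part of the socle of $S/J(M)$ with $\Tor^S_{r+1}(S/J(M),k)_{d+r+1}$. By~\eqref{e.gn}, this group vanishes if $r\geqslant 4$. If $r=3$, it is non-zero only for $d=2n-4$, and $2n-4\geqslant n$ when $n\geqslant 4$.
\end{proof}

Let us relate $\Phi$ to $P$. A matrix $M$ whose $x_0$-coefficient is invertible can be written uniquely as $A_0M_A$, with $(A_0,A)\in\GL_n\times\Mat_n^r$, and then $\Phi(M)=\det(A_0)P_A$. A form in $S_n$ with non-zero $x_0^n$-coefficient is specified by this coefficient together with the hypersurface it defines. In these coordinates $\Phi$ is the product of $P$ and the smooth map $\det\colon\GL_n\to\mathbb G_m$. Consequently $Z_{\det}$ is the affine cone over $\DHyp_{r,n}$, and
\begin{equation}\label{e.ranks}
\rank d\Phi_{|M_A}=\rank dP_{|A}+1.
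\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem.regular}]
The matrices of rank $\leqslant n-2$ have codimension $4$ in $\Mat_n$, and for each $x\neq0$ the linear map $M\mapsto M(x)$ is surjective. So the pairs $(M,x)$ with $x\in\Sigma_M$ form a closed subset of codimension $4$ in $(\Mat_n\otimes S_1)\times\bbP^r$. By the theorem on fiber dimensions, the regular matrices form a dense open set. Since $A_0M_A$ is regular if and only if $M_A$ is, the same is true of the regular tuples.

(a) Combine~\eqref{e.image}, \eqref{e.ranks} and Lemma~\ref{lem.gn}(b).

(b) Otherwise we may conjugate $A$ so that $M_A$ is block triangular. Then $M_A^{ad}$ is block triangular as well and has a zero entry, contrary to Lemma~\ref{lem.gn}(a).

(c) If $A^t=gAg^{-1}$, then $(M_A^{ad})^t=gM_A^{ad}g^{-1}$. By Lemma~\ref{lem.gn}(a), the values of $M_A^{ad}$ span $\Mat_n$. Hence $U^t=gUg^{-1}$ for every $U\in\Mat_n$. This is impossible, because transposition is not multiplicative for $n\geqslant 2$.
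\end{proof}

\section{Linear maps preserving the mixed discriminant}
\label{sect.mixed}

The polarization $\Delta$ of $\det$ is, up to normalization, the mixed discriminant. It satisfies $\Delta(U,\dots,U)=n!\det(U)$. If $\Char(k)=0$ or $>n$, a linear map preserving $\Delta$ therefore preserves $\det$, and Frobenius's theorem applies to it. In small characteristic we need a substitute. As is usual in such problems, we go through the matrices of rank one; the first lemma is well known.

\begin{lemma}\label{lem.segre}
Suppose $\tau\in\GL(\Mat_n)$ maps the set of rank one matrices onto itself. Then $\tau$ has the form $U\mapsto gUh$ or $U\mapsto gU^th$, with $g,h\in\GL_n$.
\end{lemma}

\begin{proof}
The map $\tau$ induces an automorphism of the Segre variety $\bbP^{n-1}\times\bbP^{n-1}$. The automorphism group of this variety is generated by $\PGL_n\times\PGL_n$ and the exchange of the factors. After composing $\tau$ with a map of the stated form, we may thus assume that every rank one matrix is an eigenvector of $\tau$. The set of these matrices is irreducible, so it lies in a single eigenspace. Since it spans $\Mat_n$, the map $\tau$ is a scalar.
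\end{proof}

\begin{lemma}\label{lem.mixed}
{\rm(a)} $\Delta$ has zero radical.

\smallskip
{\rm(b)} If $n\geqslant 3$ and $\tau\in\GL(\Mat_n)$ preserves $\Delta$, then $\tau$ maps the set of rank one matrices onto itself.
\end{lemma}

\begin{proof}
The determinant and all of its iterated directional derivatives have degree $\leqslant 1$ in each matrix entry. The coefficients of a form of degree $d$ with this property are among its partial derivatives of order $d$. So such a form vanishes if its polarization does.

(a) If $\Delta(U,-,\dots,-)=0$, then $\partial_U\det=0$. By~\eqref{e.jacobi}, $\Tr(X^{-1}U)=0$ for every $X\in\GL_n$, and so $U=0$.

(b) For $U\in\Mat_n$, set
\begin{align*}
K(U)&:=\{W\in\Mat_n\mid\Delta(U,W,-,\dots,-)=0\}\\
&\phantom{:}=\{W\in\Mat_n\mid\partial_U\partial_W\det=0\}.
\end{align*}
Then $K(\tau U)=\tau K(U)$. It is enough to show that a non-zero $U$ has rank one if and only if $\dim K(U)=2n-1$. As $K(gUh)=gK(U)h$ for $g,h \in \GL_n$, we may assume that $U=E_{11}+\dots+E_{ss}$, where the $E_{ij}$ are the matrix units and $s\geqslant1$.

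If $s=1$, then $\partial_U\det$ is the determinant of the lower right block of size $n-1$. So $K(U)$ consists of the matrices in which this block is zero, and it has dimension $2n-1$.

Let $s\geqslant 2$. By Laplace expansion, $\partial_U\partial_W\det$ is a linear combination of the $(n-2)\times(n-2)$ minors of the generic matrix. These minors are linearly independent, and their coefficients are, up to sign,
\[ u_{ac}w_{bd}+u_{bd}w_{ac}-u_{ad}w_{bc}-u_{bc}w_{ad}\qquad(a\neq b,\ c\neq d). \]
Taking $a=c=i$, we see that every $W\in K(U)$ satisfies
\[ w_{bd}=-u_{bd}w_{ii}\qquad\text{for $i\in\{1,2\}$ and all $b,d\neq i$.} \]
Suppose in addition that $w_{11}=w_{12}=w_{21}=0$. The equations with $i=1$ give $w_{bd}=0$ for $b,d\neq1$, and in particular $w_{22}=0$. Those with $i=2$ then give $w_{bd}=0$ for $b,d\neq 2$. Hence $W=0$. We conclude that $\dim K(U)\leqslant 3<2n-1$.
\end{proof}

\section{End of the proof of Theorem~\ref{thm.main}}
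\label{sect.conclusion}

\begin{proof}[Proof of Proposition~\ref{prop.key}]
Set $M:=M_A$ and $N:=M_B$. The forms $P_A$ and $P_B$ are proportional and monic in $x_0$, so they are equal; denote them by $f$. By Lemma~\ref{lem.segre} and~\eqref{e.equiv}, it suffices to find a $\tau\in\GL(\Mat_n)$ that maps the set of rank one matrices onto itself and satisfies $N=\tau(M)$.

\smallskip
{\bf Case 1:} $n\geqslant 3$. Since $(r,n)\neq(3,3)$, we have $r\geqslant 4$ or $n\geqslant 4$. By Lemma~\ref{lem.gn}, both $M$ and $N$ satisfy (A1) and (A2). By hypothesis $f$ is a smooth point of the cone $Z_{\det}$, so~\eqref{e.dim} gives $\dim T_f(Z_{\det})=(r-1)n^2+2$. Now~\eqref{e.image} and Lemma~\ref{lem.gn}(b) show that $M$ and $N$ satisfy (A3). Proposition~\ref{prop.reconstruction} and Lemma~\ref{lem.mixed} provide the required $\tau$.

\smallskip
{\bf Case 2:} $n=2$. By Lemma~\ref{lem.gn}(a), the entries $a,b,c,d$ of $M$ are linearly independent. Completing them to a system of coordinates, we see that their span is the span of the first partial derivatives of $f=ad-bc$. The same is true of the entries of $N$. Hence $N=\tau(M)$ for some $\tau\in\GL(\Mat_2)$. Since $M(x)$ takes every value in $\Mat_2$, the map $\tau$ preserves the determinant, and with it the set of rank one matrices.
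\end{proof}

Theorem~\ref{thm.main} is now proved.

\begin{remark}\label{rem.smooth}
By~\eqref{e.jacobi}, the partial derivatives of $\det(M)$ lie in $J(M)$. Thus $\Sigma_M$ is contained in the singular locus of the hypersurface $\det(M)=0$. In particular, if $r=3$ and the surface $P_A=0$ is smooth, then every $B$ with $P_B=P_A$ is regular. If moreover $n\geqslant 4$ and $P(A)$ is a smooth point of $\DHyp_{3,n}$, then these $B$ form exactly two conjugacy classes, by Proposition~\ref{prop.key} and Lemma~\ref{lem.regular}(c).
\end{remark}

\section{The case where $r\geqslant 4$}
\label{sect.r4}

Set $A_0:=I$. Following~\cite[Chapter 14]{gkz}, we call $A\in\Mat_n^r$ \emph{degenerate} if there are non-zero vectors $x\in k^{r+1}$ and $u,v\in k^n$ such that
\begin{equation}\label{e.degenerate}
u^tM_A(x)=0,\qquad M_A(x)v=0,\qquad u^tA_iv=0\quad(i=0,\dots,r).
\end{equation}
For fixed $(x,u,v)$ these equations impose $r+2n-1$ independent linear conditions on a tensor $(A_0,\dots,A_r)$, and $(x,u,v)$ varies in a projective variety of dimension $r+2n-2$. As degeneracy is unaffected by left multiplication by $\GL_n$, the non-degenerate tuples form a dense open set. Over $\mathbb C$ and for $r\leqslant 2n-2$, it is the set where the hyperdeterminant of $(A_0,\dots,A_r)$ is non-zero.

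\begin{theorem}\label{thm.explicit}
Let $r\geqslant 4$ and $n\geqslant 2$, and let $A\in\Mat_n^r$ be non-degenerate. Then every $B\in\Mat_n^r$ with $P_B=P_A$ is conjugate to $A$ or to $A^t$.
\end{theorem}

The proof is independent of Proposition~\ref{prop.reconstruction}. It rests on the standard correspondence between presentations and sheaves of rank one~\cite{beauville}, and on the scheme
\[ Y:=\{(x,u)\in\bbP^r\times\bbP^{n-1}\mid u^tM(x)=0\},\qquad M:=M_A. \]
Faenzi and Fania~\cite{ff} used the same tools to prove uniqueness of presentations for general determinantal varieties of codimension $\geqslant 2$.

Until the end of the proof we keep the hypotheses of Theorem~\ref{thm.explicit}. Let $X\subset\bbP^r$ be the hypersurface defined by $f:=P_A$, let $X^\circ:=X\setminus\Sigma_M$, and let $p\colon Y\to X$ be the projection. Denote by $H$ and $L$ the classes of $\cO(1,0)$ and $\cO(0,1)$.

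\begin{lemma}\label{lem.pic}
{\rm(a)} $Y$ is smooth and irreducible of dimension $r-1$, and $\Pic(Y)$ is generated by $H$ and $L$.

\smallskip
{\rm(b)} $\dim(\Sigma_M)\leqslant r-3$, the map $p$ is an isomorphism over $X^\circ$, and $X$ is normal.
\end{lemma}

\begin{proof}
(a) A linear relation among the differentials of the $n$ equations of $Y$ at $(x,u)$ is a vector $v$ satisfying~\eqref{e.degenerate}. So $Y$ is smooth of pure dimension $r-1$.

Let $Y_j\subset \bbP^r\times\bbP^{n-1}$ be the scheme cut out by the first $j$ equations. The equations are sections of the ample bundle $\cO(1,1)$, so a component of $Y_j$ of excess dimension would give one of $Y=Y_n$. Hence $Y_j$ is a local complete intersection of pure dimension $r+n-1-j$, and $Y_{j+1}$ is an ample effective Cartier divisor on it. We have
\[ H^i(Y_j,\cO(-m,-m))=0\qquad\text{for $m>0$ and $i<\dim(Y_j)$.} \]
This follows from the K\"unneth formula for $j=0$, and then from the restriction sequences by induction. In particular each map $H^0(\cO_{Y_j})\to H^0(\cO_{Y_{j+1}})$ is surjective, so $Y$ is connected.

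We now use the Grothendieck--Lefschetz theorem in the following form, valid in any characteristic~\cite[XII, Corollaire 3.6, and XI, Th\'eor\`eme 3.13]{sga2}. Let $W$ be a projective local complete intersection of pure dimension $\geqslant 4$, and let $W'\subset W$ be an ample effective Cartier divisor with $H^i(W',\cO_{W'}(-mW'))=0$ for $i=1,2$ and all $m>0$. Then $\Pic(W)\to\Pic(W')$ is bijective. Since $r\geqslant 4$, this applies to each pair $Y_{j+1}\subset Y_j$, and (a) follows.

(b) The map $p$ is surjective, so $X$ is irreducible. Its fibers over $\Sigma_M$ have positive dimension. As $\dim(Y)=\dim(X)$, the set $p^{-1}(\Sigma_M)$ is a proper closed subset of $Y$, and so $\dim(\Sigma_M)\leqslant r-3$. Near a point of $X^\circ$, row and column operations bring $M$ to the form $\diag(1,\dots,1,f)$. Therefore $p$ is an isomorphism of schemes over $X^\circ$. The hypersurface $X$ is thus smooth in codimension one, and hence normal.
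\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.explicit}]
We view $X^\circ$ as an open subset of $Y$. By Lemma~\ref{lem.pic}, $\Pic(X^\circ)$ is generated by $H$ and $L$. For any $N\in\Mat_n\otimes S_1$ with $\det(N)=f$, define a sheaf $\cL_N$ on $X$ by
\begin{equation}\label{e.coker}
0\to\cO_{\bbP^r}(-1)^n\xrightarrow{\ N\ }\cO_{\bbP^r}^n\to\cL_N\to0.
\end{equation}
Since $X^\circ$ is smooth, $N$ has rank $n-1$ at each of its points, by Remark~\ref{rem.smooth}. So $\cL_N$ restricts to a line bundle on $X^\circ$; let $L_N\in\Pic(X^\circ)$ be its class. The definition of $Y$ gives $L_M=L$.

The class $L_N$ determines $N$ up to equivalence. Indeed, $\cL_N$ is Cohen--Macaulay and $X\setminus X^\circ$ has codimension $\geqslant2$ in $X$, so $\cL_N$ is the direct image of its restriction to $X^\circ$. In turn, $N$ is the minimal free presentation of the graded $S$-module $\bigoplus_d H^0(\cL_N(d))$. In view of~\eqref{e.equiv}, we must show that $L_N=L_M$ or $L_N=L_{M^t}$.

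On $X^\circ$ the kernel of $M\colon\cO(-1)^n\to\cO^n$ is a line bundle of class $-L_{M^t}-H$. Taking determinants, we obtain
\begin{equation}\label{e.transpose}
L_{M^t}=-L+(n-1)H.
\end{equation}
By Bertini's theorem, a general plane meets $X$ in a smooth curve $C\subset X^\circ$ of degree $n$. Restricting~\eqref{e.coker} to this plane gives $\chi(\cL_{N}|_C)=n$, so $L_N\cdot C=n(n-1)/2$ for every $N$. Hence any expression $L_N=aL+bH$ satisfies
\begin{equation}\label{e.ab}
2b=(1-a)(n-1).
\end{equation}
By~\eqref{e.transpose} and~\eqref{e.ab}, it suffices to find such an expression with $a=\pm1$. Set $\delta:=2L-(n-1)H$. Then~\eqref{e.ab} gives $2L_N-(n-1)H=a\delta$.

\smallskip
{\bf Case 1:} $\dim(\Sigma_M)\leqslant r-4$. A general $\bbP^3$ meets $X$ in a smooth surface $X'\subset X^\circ$, with canonical class $(n-4)H$. Neither $\chi(\cL_N|_{X'})=n$ nor the intersection number $L_N\cdot H$ on $X'$ depends on $N$. By Riemann--Roch, neither does $L_N^2$. Comparing $N$ with $M$, we obtain $a^2\delta^2=\delta^2$ on $X'$.

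The class of $X'$ in $\bbP^3\times\bbP^{n-1}$ is $(H+L)^n$. So on $X'$ we have $H^2=n$, $H\cdot L=\binom n2$ and $L^2=\binom n3$. These give
\[ \delta^2=-\frac{n(n^2-1)}{3}\neq0, \]
and therefore $a=\pm1$.

\smallskip
{\bf Case 2:} $\dim(\Sigma_M)=r-3$. Take a component of $\Sigma_M$ of this dimension, with its reduced structure. As $\dim p^{-1}(\Sigma_M)\leqslant r-2$, it has a smooth dense open subset $\Sigma'$ on which $M$ has rank exactly $n-2$. Then $p^{-1}(\Sigma')$ is a $\bbP^1$-bundle over $\Sigma'$. Its closure is a prime divisor $D\subset Y$ disjoint from $X^\circ$.

Write the class of $D$ as $\alpha L+\beta H$, and let $\Gamma$ be a fiber of the $\bbP^1$-bundle. Then $L\cdot\Gamma=1$ and $H\cdot\Gamma=0$. Since $K_Y=(n-r-1)H$ and $D$ is smooth along $\Gamma$, adjunction gives
\[ -2=(K_Y+D)\cdot\Gamma=\alpha. \]
From $D\cdot C=0$ we then get $\beta=n-1$. So the class of $D$ is $-\delta$, and $\delta=0$ in $\Pic(X^\circ)$. We may therefore choose $a\in\{0,1\}$. If $a=0$, then $\cL_N\simeq\cO_X(b)$, and the module $\bigoplus_d H^0(\cL_N(d))$ is cyclic. But by~\eqref{e.coker} it needs $n\geqslant2$ generators. Hence $a=1$.
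\end{proof}

\begin{remark}\label{rem.fermat}
Theorem~\ref{thm.explicit} does not extend to $r=3$, for any $n\geqslant 3$. Assume that $\Char(k)$ does not divide $n$. Choose $a_i=x_0+\lambda_ix_1$ with $\lambda_1,\dots,\lambda_n$ distinct, and pairwise non-proportional linear forms $b_1,\dots,b_n$ in $x_2,x_3$. Given an $n$-cycle $\sigma$ and a permutation $\rho$, consider the matrix with $a_i$ in position $(i,i)$, with $b_{\rho(i)}$ in position $(i,\sigma(i))$, and with zeros elsewhere; compare~\cite[Proposition 1.1]{llv}. Its determinant is
\[ a_1\cdots a_n+(-1)^{n-1}b_1\cdots b_n, \]
whatever $\sigma$ and $\rho$ are. This form defines a smooth surface $X$. Hence $Y\simeq X$ is smooth, and the corresponding triples $(A_1,A_2,A_3)$ are non-degenerate. A matrix conjugating one of them to another commutes with $A_1=\diag(\lambda_1,\dots,\lambda_n)$, so it is diagonal and merely rescales the entries. We obtain $n!\,(n-1)!$ distinct conjugacy classes with the same characteristic polynomial.
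\end{remark}

\section{Symmetric and skew-symmetric matrices}
\label{sect.sym}

In this section $\Char(k)\neq2$, and $(V,F)$ is one of the following pairs.

\smallskip
\begin{itemize}
\item[(i)] $V$ is the space of symmetric matrices of size $m=n$, and $F=\det$. Here we assume $n\geqslant2$ and $r\geqslant3$.
\item[(ii)] $V$ is the space of skew-symmetric matrices of size $m=2n$, and $F=\Pf$. Here we assume $n\geqslant3$ and $r\geqslant5$.
\end{itemize}

\smallskip\noindent
The group $\GL_m$ acts on $V$ by congruence, $g\cdot U:=gUg^t$. The subgroup $\SL_m$ preserves $F$ and acts with finite kernel.

\begin{theorem}\label{thm.sym}
In both cases, let $M\in V\otimes S_1$ be in general position. If $N\in V\otimes S_1$ and $F(N)$ is a non-zero scalar multiple of $F(M)$, then $N=gMg^t$ for some $g\in\GL_m$.
\end{theorem}

We first check that Proposition~\ref{prop.reconstruction} applies, and then identify the map $\tau$ that it produces.

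\begin{lemma}\label{lem.sym-admissible}
A general $M\in V\otimes S_1$ is admissible.
\end{lemma}

\begin{proof}
The ideal $J(M)$ is generated by the minors of order $n-1$ in case (i), and by the Pfaffians of order $2n-2$ in case (ii). The corresponding loci in $V$ have codimension $3$ and $6$. By the dimension count in the proof of Lemma~\ref{lem.regular}, for general $M$ the ideal $J(M)$ has grade $3$, respectively $6$. We claim that (A1) and (A2) then hold, and that
\begin{equation}\label{e.sym-dim}
\dim J(M)_n=(r+1)\dim(V)-(m^2-1).
\end{equation}

In case (i), by~\cite{gt} or~\cite{jozefiak}, $S/J(M)$ has the free resolution
\[ 0\to S(-n-1)^{\binom n2}\to S(-n)^{n^2-1}\to S(-n+1)^{\binom{n+1}2}\to S. \]
Its length is less than $r+1$, and the claim follows as in Lemma~\ref{lem.gn}.

In case (ii), the quotient of $k[V]$ by the Pfaffians of order $2n-2$ is Gorenstein of codimension $6$~\cite{kl}. Its Hilbert series does not depend on $k$~\cite[Section 6]{dp}, so it can be read off from the resolution known in characteristic $0$~\cite[Section 6.4]{weyman}. It equals $\kappa(z)/(1-z)^{\dim V}$, where
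\begin{align*}
\kappa(z)=1+z^{3n}&-\binom{2n}{2}(z^{n-1}+z^{2n+1})+(4n^2-1)(z^n+z^{2n})\\
&-\binom{2n+1}{2}(z^{n+1}+z^{2n-1}).
\end{align*}
Substitute $M$ into the minimal resolution of this quotient. The result is a complex of length $6$ that is split exact away from the zeros of $J(M)$, an ideal of grade $6$. By the acyclicity lemma it is a minimal resolution of $S/J(M)$; compare~\cite[Theorem 3.5]{bv}. Thus $S/J(M)$ is Gorenstein, with Hilbert series $\kappa(z)/(1-z)^{r+1}$. The coefficients of $z^{n-1}$ and $z^n$ give (A1) and~\eqref{e.sym-dim}. The socle is zero if $r\geqslant6$, and lies in degree $3n-6\geqslant n$ if $r=5$. This gives (A2) and proves the claim.

For $g\in\SL_m$ and $U\in V$, the invariance of $F$ yields
\begin{equation}\label{e.invariance}
(\partial_{g\cdot U}F)(g\cdot M)=(\partial_UF)(M).
\end{equation}
By (A1), an element of $\SL_m$ that fixes $M$ therefore acts trivially on $V$. So the stabilizer of $M$ is finite, and the general fiber of $\Phi$ has dimension $\geqslant m^2-1$. By~\eqref{e.sym-dim}, $\dim(Z_F)\leqslant\dim J(M)_n$. For general $M$ the point $F(M)$ is smooth on $Z_F$, and (A3) follows from~\eqref{e.image}.
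\end{proof}

\begin{lemma}\label{lem.sym-preserver}
The form $\widetilde F$ has zero radical, and every $\tau\in\GL(V)$ preserving $\widetilde F$ is a congruence.
\end{lemma}

\begin{proof}
The form $F$ and its derivatives have degree $\leqslant2$ in each coordinate. Since $\Char(k)\neq2$, such a form vanishes if its polarization does. By Lemma~\ref{lem.sym-admissible} and (A1), $\partial_UF\neq0$ for $U\neq0$. This proves the first assertion. It also follows that $\tau$ preserves the set
\[ R:=\{U\neq0\mid \widetilde F(U,U,-,\dots,-)=0\}=\{U\neq 0\mid\partial_U^2F=0\}. \]

Set $e_i:=E_{ii}$ in case (i), and $e_i:=E_{2i-1,2i}-E_{2i,2i-1}$ in case (ii). Then $F(\sum y_ie_i)=y_1\cdots y_n$. Every non-zero element of $V$ is congruent to some $U=e_1+\dots+e_s$. If $s=1$, then $\partial_U^2F=0$, because $F$ has degree one in the corresponding coordinate. If $s\geqslant2$, then
\[ (\partial_U^2F)\Bigl(\sum y_ie_i\Bigr)=2\sum_{i<j\leqslant s}\ \prod_{l\neq i,j}y_l\neq0. \]
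So the image of $R$ in $\bbP(V)$ is the quadratic Veronese embedding of $\bbP^{n-1}$ in case (i), and the Grassmannian of $2$-planes in $k^{2n}$ in case (ii). In both cases its automorphism group is $\PGL_m$; for the Grassmannian this is a theorem of Chow~\cite{chow}, which applies because $2n>4$. We conclude as in Lemma~\ref{lem.segre}, noting that scalars are congruences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sym}]
After rescaling $N$, we may assume that $F(N)=F(M)=:f$. Let $\Omega_f$ be the set of admissible points of $\Phi^{-1}(f)$. By Proposition~\ref{prop.reconstruction} and the last two lemmas, every point of $\Omega_f$ has the form $gMg^t$, and necessarily $\det(g)=\pm1$. Thus $\Omega_f$ is a union of at most two $\SL_m$-orbits. It suffices to show that $\Omega_f$ is both dense and closed in $\Phi^{-1}(f)$.

Every component of $\Phi^{-1}(f)$ has dimension at least $\dim(V\otimes S_1)-\dim(Z_F)$. The non-admissible points lie in a proper closed subset of $V\otimes S_1$. Since $f$ is general in $Z_F$, this subset meets $\Phi^{-1}(f)$ in smaller dimension. Hence $\Omega_f$ is dense.

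Now let $M'\in\Omega_f$. By the Hilbert--Mumford criterion~\cite[Theorem 2.1]{git}, the orbit of $M'$ is closed provided that there is no non-trivial one-parameter subgroup $\lambda$ of $\SL_m$ for which $\lim_{z\to0}\lambda(z)\cdot M'$ exists. Suppose there is one. It acts on $V$ non-trivially and with determinant $1$, so it has an eigenvector $U\neq 0$ of weight $w>0$. By~\eqref{e.invariance},
\[ (\partial_UF)(M')=z^w(\partial_UF)(\lambda(z)\cdot M'). \]
Letting $z\to0$ gives $(\partial_UF)(M')=0$, contrary to (A1). Hence $\Omega_f$ is closed.
\end{proof}

\end{document}
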